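# Factoring the Darboux motion with two linear equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Li, Schicho and Schröcker proved that a non-vertical Darboux motion has infinitely many factorizations into linear motion polynomials, all consisting of the same circular translation and the same rotation. We give a short, self-contained proof. Reduction modulo $t^2+1$ determines the directions of all three axes, and what remains is a pair of linear equations in two quaternions. The proof lists every factorization and also settles the vertical case. As a supplement, we show without computer algebra that the associated 7R linkage has one degree of freedom.

## 1. The theorem and its known proofs

We work with polynomials in $t$ over the dual quaternions $\mathbb H+\varepsilon\mathbb H$. Here $\varepsilon^2=0$, and $t$ and $\varepsilon$ are central and fixed by conjugation. A monic polynomial $M$ is a *motion polynomial* if its *norm* $M\overline M$ is real. A *factorization* is a representation as a product of monic linear motion polynomials.

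Let $h\in\mathbb H\setminus\mathbb R$, let $\eta=y_1t+y_0$ be a nonzero real polynomial, and put
$$
C=(\xi-\varepsilon\eta\mathbf i)(t-h),\qquad \xi=(t-h)(t-\bar h).
$$
This is the form in which [1] parameterizes Darboux motions. The motion is *vertical* if the vector part of $h$ is parallel to $\mathbf i$. The main theorem of [1] is the following.

> **Theorem A** (Li–Schicho–Schröcker [1, Theorem 3]). A non-vertical Darboux motion $C$ has infinitely many factorizations. The right factor is the same in all of them, and the two left factors always multiply to the same circular translation.

### Previous proofs

The proof in [1] has four stages.

1. It finds all linear right factors by evaluating $C$ at an unknown dual quaternion, using the Huang–So description of the zeros of quaternionic quadratics.
2. It computes the quadratic quotient in coordinates.
3. It uses a separate theorem [1, Theorem 4]: such a quotient factors if and only if it is a circular translation. That theorem is proved with the absolute conic and parallelogram linkages.
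4. It expresses the resulting conditions as four equations in three unknowns, and analyses them through the greatest common divisor of the $3\times3$ minors.

The shortest derivation I know is the same authors' later one [2, §3.1]. It follows the same route in better coordinates. It quotes stage 3 from [3] and reports the outcomes of the calculations without displaying them. Siegele and Pfurner [4, §3.1] also follow this route. The general criterion of Li, Schröcker, Skopenkov and Scharler [5, Theorem 1] decides whether a factorization exists. It is a much deeper result, and its statement does not include the uniqueness assertions of Theorem A.

### What is new

The proof below needs none of the four stages and invokes no outside result. The new step is to determine **all three axis directions first**, using the identity $\mathbf i(t-h)=(t-\mathbf ih\mathbf i^{-1})\mathbf i$. One quaternion division then produces all factorizations. Circularity is never imposed as a condition; it is read off from the answer.

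Two ingredients are borrowed. Reduction modulo a quadratic factor of the norm is the basic device of Hegedüs, Schicho and Schröcker [6], and it is applied on both sides in [5]. The one-line identity (1) below occurs in the proof of [1, Theorem 4].

## 2. Notation and precise statement

Write $\xi=(t-\mu)^2+\lambda^2$ with $\lambda>0$. Substitute $\lambda t+\mu$ for $t$, and divide $C$ by $\lambda^3$ and each linear factor by $\lambda$. This preserves the form of $C$ and verticality, and it is a bijection on factorizations. So we may assume that
$$
\xi=t^2+1\quad\text{and}\quad h\text{ is a unit vector},
$$
where *vector* means a quaternion with zero real part.

A unit vector $a$ satisfies $(t-a)(t+a)=\xi$. A quaternion $u$ satisfies $ua=-au$ exactly when it is a vector perpendicular to $a$. We then write $u\perp a$.

The polynomial $t-q$ has norm $\xi$ exactly when $\bar q=-q$ and $q^2=-1$. Hence the monic linear polynomials of norm $\xi$ are
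$$
L(a,u)=t-a-\varepsilon u,\qquad a\text{ a unit vector},\quad u\perp a.
$$
For $u,v\perp a$ we have $(t-a)v=v(t+a)$, and therefore
$$
L(a,u)\,L(-a,v)=\xi-\varepsilon(u+v)(t+a).\tag{1}
$$

Under the usual action of dual quaternions, $L(a,u)$ is a rotation about a fixed axis with direction $a$. If $V$ has vector coefficients, then $\xi-\varepsilon V$ is the translation by $2V/\xi$.

Finally, let $g=\mathbf ih\mathbf i^{-1}$ be the image of $h$ under the half-turn about $\mathbf i$. It is a unit vector, and
$$
\mathbf ih=g\mathbf i,\qquad \mathbf ig=h\mathbf i.
$$
The motion is vertical exactly when $g=h$.

> **Theorem B.** If $g=h$, then $C$ has no factorization. If $g\neq h$, put
> $$
> s=\mathbf i(y_0-y_1h)(g-h)^{-1},\qquad w=\mathbf i(y_0-y_1g)(h-g)^{-1}.\tag{2}
> $$
> Then $s\perp g$ and $w\perp h$, and the factorizations of $C$ are exactly
> $$
> C=L(g,s-v)\,L(-g,v)\,L(h,w),\qquad v\perp g.\tag{3}
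> $$
> The two left factors multiply to $\xi-\varepsilon s(t+g)$. This is a translation along a circle with normal $g$ and radius $|s|>0$.

Since $v$ ranges over a plane while $s$ and $w$ are fixed, Theorem B contains Theorem A.

## 3. Proof of Theorem B

**Step 1: the directions.** We have $C\overline C=\xi^3$, and $\xi$ is irreducible over $\mathbb R$. So in any factorization each factor has norm $\xi$, say
$$
C=L(a,u)\,L(b,v)\,L(c,w).
$$
Modulo $\xi$,
$$
C\equiv-\varepsilon\eta\,\mathbf i(t-h)=-\varepsilon\eta\,(t-g)\mathbf i.
$$
Both $C\,\overline{L(c,w)}$ and $\overline{L(a,u)}\,C$ are multiples of $\xi$. Hence $\xi$ divides
$$
\eta\,\mathbf i\,(t-h)(t+c)\qquad\text{and}\qquad \eta\,(t+a)(t-g)\,\mathbf i.
$$
Since $\eta$ and $\mathbf i$ are invertible modulo $\xi$, the monic quadratics $(t-h)(t+c)$ and $(t+a)(t-g)$ both equal $t^2+1$. Thus $c=h$ and $a=g$. The coefficient of $t^2$ in $C$ gives $a+b+c=h$, so $b=-g$.

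**Step 2: the two equations.** Take any $u,v\perp g$ and $w\perp h$, and write $s=u+v$. By (1) and $\xi=(t+h)(t-h)$,
$$
\begin{aligned}
L(g,u)\,L(-g,v)\,L(h,w)
&=\bigl(\xi-\varepsilon s(t+g)\bigr)(t-h-\varepsilon w)\\
&=\bigl(\xi-\varepsilon\,[\,s(t+g)+w(t+h)\,]\bigr)(t-h).
\end{aligned}
$$
This equals $C$ if and only if the square bracket equals $\eta\mathbf i$, that is,
$$
s+w=y_1\mathbf i,\qquad sg+wh=y_0\mathbf i.\tag{4}
$$
Given the first equation, the second is equivalent to either of
$$
s(g-h)=\mathbf i(y_0-y_1h),\qquad w(h-g)=\mathbf i(y_0-y_1g).
$$
The right-hand sides are nonzero because $\eta\ne0$. So (4) has no solution if $g=h$. If $g\ne h$, its only solution in $\mathbb H^2$ is (2), and $s,w\neq0$.

**Step 3: the solution is admissible.** Put $d=h-g$. Then $hd=-1-hg=-dg$, so $d^{-1}h=-gd^{-1}$. Together with $\mathbf ig=h\mathbf i$, this gives
$$
wh=\mathbf i(y_0-y_1g)d^{-1}h=-\mathbf ig\,(y_0-y_1g)d^{-1}=-hw.
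$$
Thus $w\perp h$. Exchanging $g$ and $h$ gives $s\perp g$. Hence (3) is the complete list of factorizations.

Finally, put $t=\cot(\varphi/2)$. Then $\xi-\varepsilon s(t+g)$ translates by
$$
\frac{2s(t+g)}{t^2+1}=s\sin\varphi+sg\,(1-\cos\varphi).
$$
The vectors $s$ and $sg=s\times g$ have the same nonzero length and are perpendicular to each other and to $g$. So this is the asserted circle. ∎

## 4. Remarks

**Necessity of $\xi=(t-h)(t-\bar h)$.** It is also shown in [1] that for any other monic irreducible real quadratic $\xi$, the polynomial $C$ has no factorization. Step 1 gives this too. Normalize $\xi=t^2+1$ and let $h\in\mathbb H$ be arbitrary. Since $\xi^2$ divides $C\overline C$, at least two of the three factors have norm $\xi$, and one of these is an outer factor. Applied to that factor, Step 1 gives $h=c$ or $g=a$. In either case $h$ is a unit vector.

**The example of [1].** Take $h=(7\mathbf i-4\mathbf j+4\mathbf k)/9$ and $\eta=\frac52t-\frac34$. Then $g=(7\mathbf i+4\mathbf j-4\mathbf k)/9$, and (2) gives
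$$
s=\tfrac54\mathbf i-\tfrac{43}{64}\mathbf j+\tfrac{97}{64}\mathbf k,\qquad
w=\tfrac54\mathbf i+\tfrac{43}{64}\mathbf j-\tfrac{97}{64}\mathbf k.
$$
With $v=0$, formula (3) is the factorization $Q_1Q_2Q_3$ displayed in [1, §3.2].

## 5. Supplement: the 7R linkage

This section is not needed for Theorem A. In [1], that theorem is applied to build a closed loop of seven revolute joints. In both [1] and [2, §3.2], a Gröbner basis computation shows that the configuration space of a numerical example is a curve. We prove this by hand for the whole family. Our statement concerns real configurations only.

Assume that $h$ is neither parallel nor perpendicular to $\mathbf i$, so that the motion is neither vertical nor planar. Then $g$, $h$ and $\mathbf j$ are pairwise non-parallel. Let $Q_1Q_2Q_3$ be any factorization (3). Following the "multiplication trick" of [1], put $u_\pm=\frac12(y_1\mathbf i\pm y_0\mathbf k)$ and
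$$
Q_4=t-h,\qquad Q_5=L(\mathbf j,u_+),\qquad Q_6=t+\mathbf j,\qquad Q_7=L(\mathbf j,u_-).
$$
We have $u_-(t+\mathbf j)+u_+(t-\mathbf j)=\eta\mathbf i$. Applying (1) to $Q_7Q_6$ and to $Q_6Q_5$ therefore gives
$$
Q_7Q_6^2Q_5Q_4=\xi C=\xi\,Q_1Q_2Q_3.\tag{5}
$$

Let $\ell_1,\dots,\ell_7$ be the axes of $Q_1,\dots,Q_7$, oriented along $g,g,h,h,\mathbf j,\mathbf j,\mathbf j$. Consecutive parallel axes are distinct because $s,w,u_\pm\ne0$. Let $\rho_m$ be the rotation about $\ell_m$ through the angle $\theta_m$. The configuration space of the loop is the real algebraic set
$$
K=\{\theta\in(\mathbb R/2\pi\mathbb Z)^7:\rho_1\cdots\rho_7=\mathrm{id}\}.
$$

> **Proposition C.** The set $K$ has dimension one. It contains a curve along which the link joining $\ell_3$ and $\ell_4$ performs the Darboux motion $C$.

**Proof.** The curve is given by (5). It remains to show that $\dim K\le1$.

*Rotational part.* Write $R_a(\cdot)$ for the linear rotations about $a$. Put $\alpha=\theta_1+\theta_2$, $\beta=\theta_3+\theta_4$ and $\gamma=\theta_5+\theta_6+\theta_7$. On $K$ we have
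$$
R_g(\alpha)R_h(\beta)R_{\mathbf j}(\gamma)=\mathrm{id},
\qquad\text{hence}\qquad
\langle R_h(\beta)\mathbf j,\,g\rangle=\langle\mathbf j,g\rangle.
$$
A circle with normal $h$ meets a plane with normal $g$ at most twice, so $\beta$ takes at most two values. Each value determines $\alpha$ and $\gamma$, since the rotation groups about $g$ and $\mathbf j$ meet only in the identity. We may therefore fix $(\alpha,\beta,\gamma)$.

*Translational part.* Choose points $p_m\in\ell_m$ and put $p_8=p_1$. Let $A_m$ be the linear part of $\rho_1\cdots\rho_m$, and let $e_m=A_m(p_{m+1}-p_m)$. Since $\rho_m$ fixes $p_m$, the sum of these vectors telescopes:
$$
e_1+\dots+e_7=\rho_1\cdots\rho_7(p_1)-p_1=0.
$$
The maps $A_2=R_g(\alpha)$, $A_4=R_{\mathbf j}(-\gamma)$ and $A_7=\mathrm{id}$ are fixed. Hence
$$
e_1+e_3+e_5+e_6=z
$$
for a constant vector $z$. The four summands lie on fixed circles $\Gamma_1,\Gamma_3,\Gamma_5,\Gamma_6$ of positive radius, with normals $g$, $R_g(\alpha)h$, $\mathbf j$, $\mathbf j$. They determine $\theta_1,\theta_3,\theta_5,\theta_7$ respectively, and hence the configuration.

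The $\mathbf j$-components of $e_5$ and $e_6$ are constant. So, given $e_3$, the point $e_1\in\Gamma_1$ lies in a prescribed plane with normal $\mathbf j$. This leaves at most two choices for $e_1$.

Given $e_1$ and $e_3$, the point $e_5$ lies on the two circles $\Gamma_5$ and $z-e_1-e_3-\Gamma_6$, and it determines $e_6$. This leaves at most two choices unless the circles coincide. Comparing their centres shows that they coincide for at most one value of $e_1+e_3$. That value comes from at most two pairs $(e_1,e_3)$, because $\Gamma_1$ and $\Gamma_3$ lie in non-parallel planes. Each such pair contributes at most one circle of configurations.

Thus, apart from finitely many circles, $K$ projects finite-to-one to the coordinate $\theta_3$. Hence $\dim K\le1$. ∎
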